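# A short proof of the quasi-splitting theorem for groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved a version of the splitting lemma for quasi-homomorphisms: a normal subgroup is a quasi-retract exactly when the extension is strictly quasi-isomorphic to the direct product extension. We prove the full theorem directly from the definitions, with one short computation for each of three implications. The key step replaces a quasi-retraction by one that is exactly equivariant. We also give an elementary proof of Wan's companion theorem on hyperbolically embedded subgroups.

## 1. Introduction

A map $f$ between discrete groups is a *quasi-homomorphism* if $f(y)^{-1}f(x)^{-1}f(xy)$ takes only finitely many values. A *strict quasi-isomorphism* is a bijective quasi-homomorphism whose inverse is also a quasi-homomorphism.

A subgroup $H\le G$ is a *quasi-retract* if there is a quasi-homomorphism $f:G\to H$ such that $\{f(h)^{-1}h:h\in H\}$ is finite. Such an $f$ is a *quasi-retraction*. We write $[x,y]=xyx^{-1}y^{-1}$.

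The central result of [W] is the following.

**Theorem A** ([W, Theorems 1.4 and 4.5]). *For a short exact sequence of groups $1\to H\to G\xrightarrow{\pi}Q\to1$, the following are equivalent.*

1. *$H$ is a quasi-retract of $G$.*
2. *There is a section $s:Q\to G$ of $\pi$ such that $s(1)=1$, $s$ is a quasi-homomorphism, and $\{[h,s(x)]:h\in H,\ x\in Q\}$ is finite.*
3. *There is a strict quasi-isomorphism $\phi:G\to H\times Q$ whose second coordinate is $\pi$, with $\phi(h)=(h,1)$ for all $h\in H$.*

Wan uses it in proving a second theorem. A quasi-retract is *nontrivial* if it is infinite and proper, and $\mathbb F_2$ is the free group of rank two.

**Theorem B** ([W, Theorem 1.1]).

1. *Every finite-by-$\mathbb Z^m$ hyperbolically embedded subgroup is a quasi-retract.*
2. *The nontrivial quasi-retracts of $\mathbb F_2$ are exactly its infinite cyclic subgroups. Some hyperbolically embedded subgroup of $\mathbb F_2$ is not a quasi-retract.*

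### Previous work

For central $H$, the implications from (2) to (1) and (3) in Theorem A go back to Fujiwara and Kapovich [FK, §2.4.1]. For finitely generated central $H$, conditions (1) and (2) are both equivalent to boundedness of the Euler class; see [TW] and [FMS, Proposition 2.9].

The only proof of the general case that I know is Wan's. It proves four implications and uses six lemmas [W, Lemmas 2.5, 2.7, 3.2, 3.4, 4.2, 4.3]. These supply:

- a four-case argument making a quasi-retraction the identity on $H$;
- two successive corrections of a transversal;
- product and commutator formulas;
- Heuer's result [He, Proposition 2.3] that the left and right defect sets of a map are finite together.

Wan derives Theorem B(1) from Theorem A, the extension theorem of Hull and Osin [HO], and another four-case argument. Tao [T] has since simplified the proof of that extension theorem for quasimorphisms. Wan's proof of B(2) uses the structure of defect subgroups from [FK] and results on relative hyperbolicity.

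### What is new

The main contribution is the proof of Theorem A in Section 2. It uses no auxiliary lemma and no cited result.

The usual obstacle is that a bounded perturbation $r$ of a quasi-homomorphism need not be a quasi-homomorphism: in $r(g)r(g')$, the error in the first factor is trapped in the middle. We choose $r$ so that $r(gh)=r(g)h$ holds exactly for $h\in H$. Then
$$r(g)r(g')=r\big(g\,r(g')\big),$$
so the product is a single value of $r$ and there is no middle error. The same equivariance makes $(r,\pi)$ bijective and controls its inverse without any further estimate.

Section 3 proves Theorem B and is not needed for Theorem A. It uses only basic facts about free groups and about local geodesics in hyperbolic spaces. In particular, it proves the case of the extension theorem that it needs, by an adaptation of Tao's method.

## 2. Proof of Theorem A

For group-valued expressions $u,v$, write $u\approx v$ if $u^{-1}v$ takes only finitely many values as all the variables vary (compare [FK, §2.1]). This is an equivalence relation. It is preserved by substituting for the variables and by multiplying both sides **on the left** by any expression. We use no other rules.

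Throughout, $g,g'$ range over $G$, $h$ over $H$, and $x$ over $Q$. A map $f$ on $G$ is a quasi-homomorphism exactly when $f(gg')\approx f(g)f(g')$. The commutator condition in (2) says exactly that
$$h\,s(x)\approx s(x)\,h. \tag{$*$}$$
Indeed, $(ht)^{-1}th=[t^{-1}h^{-1}t,\,t]$, and for fixed $t\in G$ the element $t^{-1}h^{-1}t$ runs over all of $H$.

**(1) ⇒ (3).** Let $f$ be a quasi-retraction. Then
$$f(gh)\approx f(g)f(h)\approx f(g)h. \tag{a}$$
Choose a representative $t$ of each coset $tH\ne H$, and define $r:G\to H$ by
$$r(th)=f(t)h,\qquad r(h)=h.$$
The definition, together with (a) and $f(h)\approx h$, gives
$$r(gh)=r(g)h\qquad\text{and}\qquad r(g)\approx f(g). \tag{b}$$
Since $r(g')\in H$, it follows from (a) and (b) that
$$r(g)r(g')=r\big(g\,r(g')\big)\approx f\big(g\,r(g')\big)\approx f(g)r(g')\approx f(g)f(g')\approx f(gg')\approx r(gg'). \tag{c}$$
Thus $\phi=(r,\pi)$ is a quasi-homomorphism with $\phi(h)=(h,1)$. By (b), $r$ maps each coset of $H$ bijectively onto $H$, so $\phi$ is bijective.

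By (c), the element $d=r(gg')^{-1}r(g)r(g')\in H$ takes finitely many values. By (b), $\phi(gg'd)=\phi(g)\phi(g')$. Hence
$$\phi^{-1}\big(\phi(g)\phi(g')\big)=gg'd\approx gg',$$
so $\phi^{-1}$ is a quasi-homomorphism.

**(3) ⇒ (2).** Put $s(x)=\phi^{-1}(1,x)$. This is a section with $s(1)=1$, and it is a quasi-homomorphism because $\phi^{-1}$ is. Applying $\phi^{-1}$ to $(h,1)(1,x)=(h,x)=(1,x)(h,1)$ gives
$$h\,s(x)\approx\phi^{-1}(h,x)\approx s(x)\,h.$$

**(2) ⇒ (1).** Put $u(g)=s(\pi(g)^{-1})$ and $f(g)=g\,u(g)$. Then $f$ maps $G$ into $H$ and is the identity on $H$. Using $u(gg')\approx u(g')u(g)$ and then $(*)$, we get
$$f(gg')\approx gg'u(g')u(g)=g\,f(g')\,u(g)\approx g\,u(g)\,f(g')=f(g)f(g').$$

This proves Theorem A. ∎

## 3. Proof of Theorem B

We recall the definition from [DGO]. Suppose $X\cup H$ generates $G$, and let $\Gamma$ be the Cayley graph for the disjoint union $X\sqcup H$. Each $H$-edge lies in a left coset of $H$, meaning that both its endpoints do.

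Let $B_n$ be the set of $h\in H$ that can be reached from $1$ by a path of length at most $n$ using no $H$-edge in the coset $H$ itself. The subgroup $H$ is *hyperbolically embedded* if, for some $X$, the graph $\Gamma$ is hyperbolic and every $B_n$ is finite.

### 3.1. Part (1)

We use the standard stability of local geodesics [BH, Theorem III.H.1.13]. Combined with slimness of triangles, it gives integers $k,R$, depending on the hyperbolic graph, with the following properties. Call an edge path *taut* if all its subpaths with at most $k$ edges are geodesic.

- **(i)** The length of a taut path is bounded in terms of the distance between its endpoints.
- **(ii)** For any three vertices there is a vertex $o$ within distance $R$ of every taut path joining two of them.

The next lemma is a special case of [HO]. The minimization in its proof is that of Tao [T], with antecedents in [EF] and [NR]. Here an induction on closed paths and the use of local geodesics replace Tao's relative presentations and isoperimetric inequality.

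**Lemma.** *If $H$ is hyperbolically embedded in $G$ and $p:H\to\mathbb Z$ is a homomorphism, then there is a quasi-homomorphism $q:G\to\mathbb Z$ with $q|_H-p$ bounded.*

*Proof.* Give each $H$-edge labelled $h$ the weight $p(h)$, and each $X$-edge the weight $0$. The total weight $\omega(\gamma)$ of a path $\gamma$ is $G$-invariant, and it changes sign when $\gamma$ is reversed.

*Step 1: the number $M_n=\sup\{|\omega(c)|:c\text{ closed},\ |c|\le n\}$ is finite.* We use induction, starting from $M_0=0$. Let $c$ be a closed path of length at most $n$.

If no two $H$-edges of $c$ lie in the same coset, then all their labels belong to $B_n$, as one sees by going around the rest of $c$. So $|\omega(c)|\le n\max_{B_n}|p|$.

Otherwise, after a cyclic shift, $c=e\alpha e'\beta$ with $e,e'$ being $H$-edges in one coset. Close up each of $\alpha$ and $\beta$ with an $H$-edge. The two resulting closed paths have length less than $n$. Their weights add up to $\omega(c)$, because $p$ is a homomorphism. So $|\omega(c)|\le2M_{n-1}$.

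*Step 2: minimize.* Put $K=M_{2k}+1$, and define the *cost* of $\gamma$ to be the integer $K|\gamma|+\omega(\gamma)$. Replacing a non-geodesic subpath with at most $k$ edges by a geodesic lowers both length and cost. Thus every path can be made taut without raising its cost.

By (i) and Step 1, the taut paths from $x$ to $y$ have only finitely many costs. So there is a least cost $L(x,y)$ among all paths from $x$ to $y$, and a taut path attains it. The function $L$ is $G$-invariant and satisfies the triangle inequality. Put
$$\Phi(x,y)=L(x,y)-L(y,x).$$

Choose $o$ as in (ii) for the vertices $1,g,gg'$, and let $x,y$ be any two of these three. A detour from a taut path between $x$ and $y$ to $o$ and back costs at most $2KR$, since its weights cancel. Therefore
$$0\le L(x,o)+L(o,y)-L(x,y)\le2KR.$$
So $\Phi(x,y)$ is within $2KR$ of $\Phi(x,o)-\Phi(y,o)$. Summing around the triangle gives
$$|\Phi(1,g)+\Phi(1,g')-\Phi(1,gg')|\le6KR.$$

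Finally, by (i), taut paths from $1$ to elements $h\in H$ have uniformly bounded length. Closing them up with an $H$-edge and applying Step 1 shows that $L(1,h)-p(h)$ is bounded. Hence $\Phi(1,h)-2p(h)$ is bounded. Take $q(g)=\lfloor\Phi(1,g)/2\rfloor$. ∎

Now let $p:H\to\mathbb Z^m$ be a surjective homomorphism with finite kernel. Applying the lemma to each coordinate gives a quasi-homomorphism $q:G\to\mathbb Z^m$ with $q(h)\approx p(h)$. Choose any $f(g)\in p^{-1}(q(g))$.

Since $\ker p$ is finite, $p(u)\approx p(v)$ implies $u\approx v$. Thus $f(gg')\approx f(g)f(g')$ and $f(h)\approx h$. This proves part (1). ∎

### 3.2. Part (2)

**A non-cyclic quasi-retract $H$ of $\mathbb F_2$ is the whole group.** The construction of $r$ in Section 2 and the proofs of (a)–(c) did not use normality, so they apply to $H$. By (b), the elements $d(g,g')=r(gg')^{-1}r(g)r(g')$ satisfy
$$d(g,g'h)=h^{-1}d(g,g')h.$$
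They therefore form a finite conjugation-invariant subset of $H$. In a non-cyclic free group every nontrivial conjugacy class is infinite. So $d\equiv1$, and $r$ is a homomorphism onto $H$.

It follows that $H$ is free of rank two. Since $\mathbb F_2$ is Hopfian, $r$ is injective. Now $r(r(g))=r(g)$ gives $g=r(g)\in H$ for every $g$.

**Every infinite cyclic subgroup $\langle w\rangle$ is a quasi-retract.** As in [W], we use a counting function in the style of Brooks [B]. After conjugating, assume that $w$ is cyclically reduced. Let $N(g)$ be the largest number of disjoint copies of $w$ in the reduced word $g$, and put $q(g)=N(g)-N(g^{-1})$.

If $uv$ is reduced as written, then $N(uv)-N(u)-N(v)\in\{0,1\}$, so $|q(uv)-q(u)-q(v)|\le1$. Writing $g=uz$, $g'=z^{-1}v$ and $gg'=uv$ without cancellation gives $|q(gg')-q(g)-q(g')|\le3$.

For $n\ge0$ we have $N(w^n)=n$. Also $N(w^{-n})=0$, because no nontrivial element of a free group is conjugate to its inverse. So $g\mapsto w^{q(g)}$ is a quasi-retraction.

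**The example.** Let $H=\langle a,\,bab^{-2}\rangle\le\mathbb F_2=\langle a,b\rangle$. Its Stallings graph [S] has base vertex $0$ and edges
$$0\xrightarrow{a}0,\qquad 1\xrightarrow{a}2,\qquad 0\xrightarrow{b}1,\qquad 1\xrightarrow{b}2.$$
So $H$ has rank two and $b\notin H$. By the above, $H$ is not a quasi-retract. We check that it is hyperbolically embedded, with $X=\{a,b\}$.

Up to reversal, the only ways to read one letter from two distinct vertices are
$$\{0,2\}\xleftarrow{a}\{0,1\}\xrightarrow{b}\{1,2\}.$$
Thus a reduced word readable from two distinct vertices has length at most $2$. Let $Y$ be the subtree of the Cayley tree spanned by $H$, so that $H\backslash Y$ is the graph above. It follows that $Y\cap gY$ has diameter at most $2$ whenever $g\notin H$.

Consequently, crossing an $X$-edge, or an $H$-edge outside the coset $H$, moves the nearest-point projection to $Y$ by at most $2$ in the tree. Elements of $B_n$ therefore have word length at most $2n$, and $B_n$ is finite.

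It remains to show that $\Gamma$ is hyperbolic. Every vertex of $Y$ is within $2$ of $H$. So each vertex of the tree segment joining the ends of a $\Gamma$-edge is within $\Gamma$-distance $3$ of those ends. Along a $\Gamma$-path from $x$ to $y$, these segments cover the tree segment $[x,y]$. The path therefore passes within $3$ of every vertex of $[x,y]$.

Let $v$ be a vertex on a $\Gamma$-geodesic from $x$ to $y$. The tree median of $x,v,y$ is within $3$ of both parts into which $v$ cuts the geodesic, hence within $6$ of $v$. This median lies on $[x,y]$, so every $\Gamma$-path from $x$ to $y$ passes within $9$ of $v$. Geodesic triangles in $\Gamma$ are therefore uniformly slim. ∎
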